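\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rf}[1]{$^{\ref{#1})}$}
\newcommand{\rff}[2]{$^{\ref{#1},\ref{#2})}$}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{HOW LARGE CAN THE QUANTUM HALL GAP BE\\ IN A WEAK MAGNETIC FIELD?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ideal two-dimensional Coulomb gas, with all Landau levels
retained, as $B\to0$ at a fixed filling factor. We prove that the charged
gap is at most of order $B\ln(1/B)$, uniformly in the number of electrons.
Using the universal optimality of the triangular lattice, we then prove
that the neutral gap of a large system is at most of order $B^{7/4-\eta}$
for every $\eta>0$. The absence of a $B^{1/2}$ term at weak fields, which
Brako and Crljen inferred from experiment, is thus an exact property of
the ideal model.
\end{abstract}

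The fractional quantum Hall effect (FQHE)\rf{tsui} rests on an energy gap
produced by the repulsion between electrons. Two gaps must be
distinguished. The charged gap is the energy of well separated
quasiparticles, and governs activated transport and the jump of the
chemical potential. The neutral gap is the lowest excitation energy at a
fixed number of electrons and a fixed flux. In the lowest Landau level
both are multiples of $e^2/a_c$, where $a_c$ is the magnetic length, and
so vary as $B^{1/2}$.

Brako and Crljen\rf{bc} argued that this law must survive the inclusion of
all Landau levels, on the ground that the ideal Coulomb gas has a single
scale. The data they examined fell off with higher powers of $B$. They
concluded that no $B^{1/2}$ term remains as $B\to0$, and hence that the
ideal model has no FQHE and that a scale from outside the model is
responsible for the effect. They did not derive the behaviour of the
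many-body gap. Once the projection is dropped, however, the electron mass
$m$ enters, and with it the Bohr radius $a_B=\hbar^2/me^2$. The ratio
$\kappa=a_c/a_B\propto B^{-1/2}$ is the familiar Landau level mixing
parameter, and scaling says only that a gap is $e^2/a_c$ times a function
of $\kappa$. The question is how this function behaves as
$\kappa\to\infty$, where there is no expansion about the lowest level.

Numerical work finds that mixing lowers the gaps\rf{mixing} and eventually
favours a Wigner crystal\rf{zhao}, but it relies on truncations, trial
states or a fixed phase. Rigorous work mostly concerns pseudopotentials.
These have been derived from short-range forces at a fixed number of
particles\rf{sy}, a uniform gap has recently been proved\rf{laughlingap}
at $\nu=1/3$, and the charged gap has been bounded from above\rf{wms} and,
by the neutral gap, from below\rf{lemm}. For the unprojected Coulomb gas,
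the best rigorous result known to us is that the neutral gap does not
exceed $\hbar\omega_c$. This follows from Kohn's theorem\rf{kohn}, and is
also the value of the general bound of Onishi and Fu\rf{onishi}. It does
not limit the charged gap. Below we bound the charged gap, and improve the
neutral bound by almost $\kappa^{-3/2}$. We first state the results and
collect some general estimates, then treat the two gaps in turn, and
finally compare with the conclusions of Ref.~\ref{bc}.

We place $N\ge2$ spin-polarised electrons on a sphere\rf{haldane} of
radius $R$ pierced by $Q$ flux quanta. We set $\hbar=m=1$, and measure
lengths in units of the spacing $a$ of a triangular lattice with the same
density. The density is then $\rho=N/4\pi R^2=2/\sqrt3$, the cyclotron
energy is $2\pi\rho/\nu$ with $\nu=N/Q$, and
\begin{equation}
H=K+gV,\qquad K=\frac12\sum_i(-i\nabla_i-{\bf A}_i)^2,\qquad
V=\sum_{i<j}\frac1{r_{ij}}-\frac{N^2}{2R}.
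\end{equation}
Here $r_{ij}=|x_i-x_j|$ is the chord distance, and
$g=a/a_B=\kappa\,(2\pi\rho/\nu)^{1/2}$. Let $E_0\le E_1\le\ldots$ be the
eigenvalues, counted with multiplicity. We take $g\ge1$, and assume that
all filling factors which occur lie in a fixed compact interval of
$(0,\infty)$. Positive constants $c,C$ may depend on this interval, but
never on $N$, $Q$ or $g$. Our results are the following.

(a) {\it For all such $N$, $Q$ and $g$,}
\begin{equation}
|E_0(N,Q+1)-E_0(N,Q)|\le\tfrac12\,\nu\hbar\omega_c
\left(\tfrac32\ln g+C\right).
\label{flux}
\end{equation}
{\it The charged gap $\Delta_c=E_0(N,Q+1)+E_0(N,Q-1)-2E_0(N,Q)$, taken at
fixed $R$, and the jump $\Delta\mu$ of the chemical potential of the
infinite system obey}
\begin{equation}
\Delta_c\le\nu\hbar\omega_c\left(\tfrac32\ln g+C\right),\qquad
\Delta\mu\le\hbar\omega_c\left(\tfrac32\ln g+C\right).
\label{charged}
\end{equation}

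(b) {\it For each $0<\eta<1$ there are constants $c_\eta$, $C_\eta$,
$g_\eta$ such that, if $g\ge g_\eta$ and $N\ge N_0(g,\eta)$,}
\begin{equation}
E_p-E_0\le C_\eta\,\hbar\omega_c\,g^{-3/2+\eta}
\qquad\mbox{\it for all }\ p\le c_\eta(N/g)^{1/4}.
\label{neutral}
\end{equation}
At fixed $\nu$ these bounds vary as $B\ln(1/B)$ and $B^{7/4-\eta/2}$. The
number of levels in (\ref{neutral}) diverges with $N$, so a bounded
degeneracy of the ground state cannot account for them. No assumption is
made about the phase of the system.

Two classical results are taken from the literature. The first is
Dahlberg's theorem\rf{dahlberg}: in our units, every configuration
attaining the minimum $V_{\min}$ of $V$ has all $r_{ij}\ge c$. The second,
needed only for (b), is the universal optimality of the triangular
lattice, conjectured by Cohn and Kumar\rf{ck} and proved, with computer
assistance, in a recent preprint\rf{univ}. We use it in this form: for
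every periodic planar configuration of density $\rho$ and every $t>0$, the
mean over $i$ of $\sum_{j\ne i}\exp(-tr_{ij}^2)$ is at least its value
$\Theta_\triangle(t)$ for the unit triangular lattice.

We begin with the general estimates. Brackets $\av{\cdot}$ denote the
normalised trace over the ground space, which is invariant under
rotations. Put
\[
\Theta(t)=\frac1N\sum_{i\ne j}e^{-tr_{ij}^2},\qquad
M(t)=\frac{\pi\rho}{t}\left(1-e^{-4R^2t}\right).
\]
The area within a chord distance $r$ of a point is $\pi r^2$, so $M$ is
the Gaussian potential of the uniform density. Writing $1/r$ as an
integral of Gaussians gives
\begin{equation}
\frac VN=\frac1{2\sqrt\pi}\int_0^\infty(\Theta-M)\,\frac{dt}{\sqrt t}.
\label{gauss}
\end{equation}
The quantity $N(\Theta+1-M)$ is the Gaussian energy of the signed measure
$\sum_i\delta_{x_i}-\rho$, and is non-negative. Also $\Theta\ge0$. Hence
\[
P(t)=\Theta-M+\min(1,\pi\rho/t)\ge0,\qquad \Theta\le P+\pi\rho/t .
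\]

Averaging $V$ over independent uniform points shows that $V_{\min}\le0$.
Around the points of a minimiser we put disjoint, axially symmetric
orbitals of radius $r_1=cg^{-1/4}$, each with kinetic energy at most
$C/r_1^2$, and form their determinant. The mean displacement in an orbital
is normal to the sphere and of order $r_1^2/R$. By Taylor's formula, the
smearing therefore raises $1/r_{ij}$ by at most $Cr_1^2/r_{ij}^3$. The
separation of the points gives $\sum_jr_{ij}^{-3}\le C$, so that
$E_0\le gV_{\min}+Cg^{1/2}N$. It follows that
\begin{equation}
\av K\le Cg^{1/2}N,\qquad \av V\le V_{\min}+Cg^{-1/2}N,\qquad
\int_0^\infty\av P\frac{dt}{\sqrt t}\le C .
\label{apriori}
\end{equation}
Let $f(r)=\min(r^{-1},r^{-5/2})$. We have
$f(r)\le C\int_0^\infty e^{-tr^2}\min(t^{-1/2},t^{1/4})\,dt$, as is seen
from the range $1\le tr^2\le2$. Inserting
$\Theta(t/\lambda^2)\le P(t/\lambda^2)+\pi\rho\lambda^2/t$, we get for all
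$\lambda\ge1$
\begin{equation}
\frac1N\Big\langle\sum_{i\ne j}f(r_{ij}/\lambda)\Big\rangle
\le C\lambda\int_0^\infty\av P\frac{dt}{\sqrt t}+C\lambda^2\le C\lambda^2 .
\label{pairs}
\end{equation}
In particular, $\av{\Theta(t)}\le C(1+1/t)$.

We now turn to the charged gap. Following Laughlin\rf{laughlin}, we insert
a flux quantum at a point $y$. The trial state is a vortex of core radius
$r_0$, whose current is cancelled beyond a distance $\lambda$ by a radial
displacement of the electrons. Such screened vortices are known from
Chern--Simons mean-field theory\rf{zhk}, and energies of the form
$\hbar\omega_c$ times a logarithm from the theory of screening in weak
fields\rf{ag}. Here the insertion is a unitary map applied to the exact
ground state, and an average over $y$ removes the unknown currents and
stresses.

Take $y$ as the north pole, with the azimuth $\varphi$ and
$s=r_y^2/4R^2\in[0,1]$ as coordinates, where $r_y=|x-y|$. The area element
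is $2R^2ds\,d\varphi$, the vector potential is $Qs\,d\varphi$, and the
kinetic energy density is
\begin{equation}
\frac1{2R^2}\left[s(1-s)|\partial_s\psi|^2+
\frac{|(\partial_\varphi-iQs)\psi|^2}{4s(1-s)}\right].
\label{density}
\end{equation}
Let $Q'=Q+\sigma$ with $\sigma=\pm1$, and choose
\[
r_0=\tfrac13g^{-1/2},\quad\lambda=C_1g,\quad
s_0=\frac{r_0^2}{4R^2},\quad\epsilon=\frac{\lambda^2}{4R^2},\quad
w(s)=\frac1{Q'(s+\epsilon)} .
\]
Then $s_0\le1/4$ and $w\le C/(r_y^2+\lambda^2)$. We fix $C_1\ge1$ so that
$w\le1/4$. Define maps $T_0:s\mapsto s_1$ and $T_1:s_1\mapsto s'$, both at
fixed $\varphi$, by
\[
s_1=\begin{cases}s_0(\xi-\xi^2+\xi^3),&\xi=r_y/r_0\le1,\\
s,&\xi\ge1,\end{cases}
\qquad s'=s_1+\sigma w(s_1)\,s_1(1-s_1).
\]
The first two derivatives of $T_1$ satisfy
\begin{equation}
|T_1'-1|\le w,\qquad
T_1''(s)=-2\sigma w\,\frac{\epsilon(1+\epsilon)}{(s+\epsilon)^2}.
\label{tone}
\end{equation}
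Thus $T=T_1T_0$ is a homeomorphism of the sphere, whose Jacobian
$J=ds'/ds$ is positive and locally Lipschitz away from $y$. To every
electron we apply the unitary map
\[
(U_y\psi)(s',\varphi)=J^{-1/2}e^{i\sigma\varphi}\psi(s,\varphi).
\]
It preserves antisymmetry, and gives the behaviour at the south pole
required for the flux $Q'$. No condition beyond finite energy is needed at
$y$, since sets of codimension two are removable for the Sobolev space
$H^1$.

In terms of $k=s'(1-s')/s(1-s)$ and $\alpha=\sigma+Qs-Q's'$, the kinetic
energy of $U_y\psi$ at flux $Q'$ is obtained by replacing the bracket in
(\ref{density}) by
\[
\frac{k}{J^2}\,s(1-s)\Big|\partial_s\psi-\frac{J'}{2J}\psi\Big|^2+
\frac1k\,\frac{|(\partial_\varphi-iQs+i\alpha)\psi|^2}{4s(1-s)} ,
\]
where $J'=dJ/ds$. On expanding the squares, the covariant gradient of
$\psi$ at $x$ appears contracted with a real symmetric tensor and with a
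vector. We average these over $y$ at fixed $x$, denoting the average by a
bar. Invariance under rotations about $x$ makes the tensor a multiple of
the identity and the vector zero. The mean kinetic energy of the trial
states is therefore exactly
\begin{equation}
\frac{\av K}2\int_0^1\left(\frac k{J^2}+\frac1k\right)ds+
\frac{\pi\rho}2\int_0^1\left[\frac{s'(1-s')J'^2}{J^4}+
\frac{\alpha^2}{s'(1-s')}\right]ds .
\label{kin}
\end{equation}

In the core $\xi\le1$, the quantities $s'/s_0$, $1/k$ and $1/J$ all lie
between $c\xi$ and $C\xi$. Moreover, $|J'|\le C/s_0\xi^3$, and
$|\alpha|\le C$ because $Qs_0\le C$. Since $ds=2s_0\xi\,d\xi$, the core
contributes $O(s_0)$ to the first integral and $O(1)$ to the second.
Outside the core,
\[
k=[1+\sigma w(1-s)](1-\sigma ws),\qquad
\alpha=\frac{\sigma\epsilon(1-s)}{s+\epsilon},
\]
and $k/J^2+1/k=2-2(J-1)+O(w^2)$. Now $\int_{s_0}^1(J-1)\,ds=O(s_0)$ and
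$\int w^2ds\le C/N\lambda^2$. By (\ref{apriori}), the first term of
(\ref{kin}) is then at most $\av K+C$. Eq.~(\ref{tone}) gives
$\int_{s_0}^1sJ'^2ds\le C$ for every $\epsilon$. The remaining integral is
at most
\[
(1+C\lambda^{-2})\int_{s_0}^\infty\frac{\epsilon\,ds}{s(s+\epsilon)}
=(1+C\lambda^{-2})\ln\left(1+\frac{\lambda^2}{r_0^2}\right)\le3\ln g+C .
\]
The kinetic energy thus rises by at most $\frac32\pi\rho\ln g+C$.

In the interaction, the map replaces $x_i$ by $Tx_i=x_i+u(x_i)$, where $u$
is a vector in three-dimensional space. The parallels are stretched by
$k^{1/2}$ and the meridians by $Jk^{-1/2}$. Both factors are bounded
below, so $|Tx-Tx'|\ge cr$ for $r=|x-x'|$. With $v=u(x)-u(x')$,
\[
\frac1{|Tx-Tx'|}-\frac1r\le-\frac{(x-x')\cdot v}{r^3}+\frac{C|v|^2}{r^3}.
\]
This is Taylor's formula when $|v|\le r/2$, and follows from the lower
bound on $|Tx-Tx'|$ otherwise. By symmetry $\overline{u(x)}$ is parallel
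to $x$, and $|Tx|=|x|$ then gives
$\overline{u(x)}=-x\,\overline{|u|^2}/2R^2$. The mean change of $1/r$ is
therefore at most
\begin{equation}
\frac{\overline{|u|^2}}{2R^2r}+\frac{C\,\overline{|v|^2}}{r^3}.
\label{change}
\end{equation}

Write $u=u_0+u_1$ with $u_1=T_1x-x$. The part $u_0$ vanishes outside the
core, and obeys $|u_0|\le Cr_0$ and $|\nabla u_0|^2\le C/\xi$. The part
$u_1$ has the axial component $-2R\sigma ws(1-s)$ and the transverse
component $(k^{1/2}-1)x_\perp$, with $k$ given by the formula valid
outside the core. Hence $|u_1|\le C/(r_y+\lambda)$ and
$|\nabla u_1|\le C/(r_y+\lambda)^2$. An average over $y$ is an area
integral multiplied by $\rho/N$. Integrating the gradients along the
geodesic from $x$ to $x'$, we find that the two parts contribute at most
$Cr_0^2r^2$ and $Cr^2/\lambda^2$ to $N\overline{|v|^2}$. The first
contribution is also at most $Cr_0^4$. For $r>\lambda$ the second is at
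most $C\ln(1+r/\lambda)$, by the bound on $u_1$ for $r_y\le4r$ and that on
$\nabla u_1$ for $r_y>4r$. Thus
\[
N\overline{|v|^2}\le C\Gamma(r),\qquad
\Gamma(r)=\min(r_0^2r^2,r_0^4)+\ln(1+r^2/\lambda^2).
\]
The same pointwise bounds give $N\overline{|u|^2}\le C\Gamma(2R)$. Since
$\Gamma(r)/r^2$ decreases, the expression (\ref{change}) is at most
\[
\frac{C\Gamma(r)}{Nr^3}\le\frac CN\left[r_0^2f(r)+\lambda^{-3}f(r/\lambda)\right].
\]
By (\ref{pairs}), the energy $gV$ rises by at most
$Cg(r_0^2+1/\lambda)\le C$. We have shown that
$E_0(N,Q')-E_0(N,Q)\le\pi\rho(\frac32\ln g+C)$ for either sign of
$\sigma$. As $\pi\rho=\nu\hbar\omega_c/2$, this proves (\ref{flux}) and
the bound on $\Delta_c$.

For the infinite system, let ${\cal E}(q,g)$ be the lower limit of $E_0/N$
as $N\to\infty$ and $Q/N\to q$, so that we need not assume that a limit
exists. It is concave in $g$, because $H$ is linear in $g$. By
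(\ref{flux}) it is Lipschitz in $q$, with the constant $\pi\rho L$, where
$L=\frac32\ln g+C$. In ordinary units, the energy per area at the electron
density $n$ and a fixed flux density $n_\phi$ is
\[
W(n)=\frac{\hbar^2n^2}{m\rho}\,
{\cal E}\Big(\frac{n_\phi}n,\frac{(\rho/n)^{1/2}}{a_B}\Big).
\]
We define $\Delta\mu$ as the upper limit of $[W(n+h)+W(n-h)-2W(n)]/h$ as
$h\downarrow0$. It is the difference of the one-sided derivatives whenever
these exist. Freezing the first argument of ${\cal E}$ changes each of
$W(n\pm h)$ by at most $\frac12\hbar\omega_cLh+O(h^2)$, since
$\hbar\omega_c=2\pi\hbar^2n_\phi/m$. By concavity, the frozen function
lies below a smooth function which touches it at $n$, so its second
difference is at most $O(h^2)$. This completes the proof of (a).

For the neutral gap we show that the ground state is locally triangular,
that the orientation of the triangles persists over a long distance, and
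that this forces low-lying levels. The first step needs two facts about
classical charges on a large sphere:
\begin{gather}
\liminf_{N\to\infty}\,\min\Theta(t)\ge\Theta_\triangle(t),
\label{lower}\\
\limsup_{N\to\infty}\frac{V_{\min}}N\le\frac1{2\sqrt\pi}\int_0^\infty
\left(\Theta_\triangle-\frac{\pi\rho}t\right)\frac{dt}{\sqrt t}.
\label{upper}
\end{gather}
The passage from Gaussian to long-range energies is due to Petrache and
Serfaty\rf{ps}. We give the argument in the form needed here.

To prove (\ref{lower}), fix a small $\theta>0$. Cut the unit sphere into
polygons so small that their projection onto a tangent plane multiplies
distances by at least $1-\theta$. Cover the projections by equal grid
squares, of total area at most $4\pi(1+\theta)$, and scale by $R$. Arrange
the squares, with the points they contain, in a row with corridors of
relative width $\theta$, and repeat the row periodically in both
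directions with the same corridors. After rescaling to the density $\rho$,
distances within a square are at least $(1-3\theta)r_{ij}$. Different
squares are separated by at least a fixed multiple of $R$, and their
interaction is $o(1)$. Universal optimality gives
$\Theta((1-3\theta)^2t)\ge\Theta_\triangle(t)-o(1)$, and we let
$\theta\to0$.

To prove (\ref{upper}), cover all but a fraction $\theta$ of the sphere by
disjoint rectangles in $(s,\varphi)$, on each of which the metric is
constant within a factor $1\pm\theta$. Draw in each rectangle the unit
triangular lattice of its central metric, and occupy the sites whose
hexagonal cells fit inside. Each cell has an area of exactly $1/\rho$. The
remaining points, at most $2\theta N$ for large $N$, are placed
independently and uniformly in the remaining area. For $t\ge1$ the mean of
$\Theta$ is at most $C/t$. For $t\le1$, two neutral cells at a distance
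$r$ have a Gaussian interaction of at most $Cte^{-tr^2/4}$, by the bound
on the mixed second derivative of the kernel. The random points add a
variance of at most $N$, so the mean of $\Theta+1-M$ is at most $C$. The
mean of $\Theta-M$ is thus dominated by $C\min(1,1/t)$. At fixed $t$, its
upper limit is at most
$\Theta_\triangle((1-2\theta)t)-\pi\rho/t+C\theta/t$. Eq.~(\ref{gauss})
yields (\ref{upper}) as $N\to\infty$ and then $\theta\to0$.

From now on the constants may depend on $\eta$, and we put
\[
\delta=g^{-1/2+\eta/3}.
\]
The functions $\av{\Theta(t)}-\Theta_\triangle(t)$ are analytic for
${\rm Re}\,t>0$, and bounded there by $C(1+1/{\rm Re}\,t)$. Every sequence
of systems with $N\to\infty$ at fixed $g$ therefore has a subsequence
along which they converge locally uniformly, to $D(t)$ say. By
(\ref{lower}), $D\ge0$ on the real axis. Fatou's lemma for $\av P$, with
(\ref{apriori}) and (\ref{upper}), gives
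$\int_0^\infty D\,t^{-1/2}dt\le Cg^{-1/2}$.

Consider the primitive $\int_{t_0}^tD$ on the disc $|t-t_0|\le t_0/2$. It
is bounded by $C$, and by $Cg^{-1/2}$ on the real diameter. We fix
$t_0=t_0(\eta)$ so large that, in either half-disc, the diameter has a
harmonic measure of at least $1-2\eta/3$ at all points with
$|t-t_0|\le7$. The two-constants theorem bounds the primitive by $C\delta$
at these points. Cauchy's estimate then shows that, for all sufficiently
large $N$,
\begin{equation}
|\av{\Theta(t_0+i\omega)}-\Theta_\triangle(t_0+i\omega)|\le C\delta,
\qquad|\omega|\le2\pi .
\label{complex}
\end{equation}

Complex Gaussians can resolve the shells of the lattice, because its
squared distances $X=r^2$ are integers. We use the functions
\[
h_0=\sin^2\pi X,\qquad h_1=\frac{\sin^2\pi X}{(\pi X)^2},\qquad
h_2=e^{t_0}[1+t_0(X-1)]\,h_1(X-1),
\]
of a kind also employed in Refs.~\ref{ck} and \ref{univ}. Each is an
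integral of $e^{-i\omega X}$ against a finite measure on
$|\omega|\le2\pi$. The lattice sums of $e^{-t_0X}h_l$ are $0$, $0$ and
$6$, and by (\ref{complex}) the ground-state sums per electron differ from
these by $O(\delta)$. Let $I$ be the indicator of $r\le4/3$. Then
\[
(r-1)^2I+|I-e^{-t_0X}h_2|\le Ce^{-t_0X}(h_0+h_1).
\]
Indeed, for $r\le4/3$ the right-hand side has only a double zero at $X=1$,
which the left-hand side shares, and for $r>4/3$ we have $|h_2|\le Ch_0$.
Call two electrons neighbours if $r_{ij}\le4/3$. Let $Z_i$ be the number
of neighbours of $i$, and $b_i$ the sum of $(r_{ij}-1)^2$ over them. We
obtain
\begin{equation}
\Big\langle\sum_ib_i\Big\rangle\le C\delta N,\qquad
\Big|\Big\langle\sum_i(Z_i-6)\Big\rangle\Big|\le C\delta N .
\label{bonds}
\end{equation}
This is a quantitative counterpart of the uniqueness results for the
classical problem\rf{unique}.

Call $i$ {\it distorted} if $b_i>10^{-4}$, and {\it regular} if $Z_i=6$
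and no distorted electron lies within the distance 2 of $x_i$. Set
$d_i^2=\delta+\sum_{j:\,r_{ij}\le2}b_j$ for regular $i$, with $j=i$
included, and $d_i=1$ otherwise. We claim that
\begin{equation}
\Big\langle\sum_id_i^2\Big\rangle\le C\delta N .
\label{defects}
\end{equation}
Divide the sphere into cells of diameter at most $1/2$, with a bounded
number meeting any unit ball. A cell with $n_c$ electrons contributes at
least $n_c(n_c-1)/4$ to $\sum b_i$. The sum of $n_c^2$ over the cells
within the distance 4 of a distorted electron is thus at most
$C\sum b_i$. The same bound follows for the number of electrons within the
distance 2 of a distorted one, and for the sum of their $Z_i$. For any
other electron, the neighbours lie at distances $1\pm0.01$ and at least
$0.99$ from each other. Their directions differ by at least $58^\circ$, so
$Z_i\le6$. Eq.~(\ref{bonds}) now limits the mean number of irregular
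electrons to $C\delta N$. Since each $b_j$ enters $d_i$ for a bounded
number of regular $i$, (\ref{defects}) follows.

We next examine the orientation within a distance $\ell\le1/\delta$ of a
fixed point $y$. Let $z_i$ be the complex coordinate of the projection of
$x_i$ onto the tangent plane at $y$, keeping only the hemisphere around
$y$, and let $z_{ij}=z_j-z_i$. We take $N$ so large that the projection
changes distances in $|z|\le\ell+10$ by a fraction less than $\delta$.
Successive neighbours of a regular electron subtend at most $70^\circ$, so
they are neighbours of each other, while non-successive ones are not. The
six bonds $z_{ij}$ consequently form a regular unit hexagon up to
$O(d_i)$.

For a smooth function $\zeta$ supported in $|z|\le\ell$, we define the
bond-orientational order parameter\rf{hn}
\begin{equation}
F[\zeta]=\sum_{i<j}\tau_i\tau_j\,\chi(r_{ij})\,z_{ij}^6\,
\zeta\Big(\frac{z_i+z_j}2\Big).
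\end{equation}
Here $\chi$ falls linearly from 1 to 0 between $r=5/4$ and $4/3$, and
$\tau_i$ rises linearly from 0 to 1 as $\min_{j\ne i}r_{ij}$ goes from
$1/2$ to $3/4$. Both are constant otherwise. These factors equal one on
the bonds of a regular electron, and they keep the number of terms per
unit area bounded. Let $\zeta_i^{(l)}$ be the maximum of
$|\nabla^l\zeta|$ within the distance 3 of $z_i$. The central estimate is
\begin{equation}
\big|F[\bar\partial\zeta]\big|\le C\sum_i\left(d_i^2\zeta_i^{(0)}+
d_i\zeta_i^{(1)}+\zeta_i^{(2)}\right),
\label{cr}
\end{equation}
where $\bar\partial=\partial/\partial\bar z$. It says that the orientation
is nearly holomorphic. That the rotation is controlled by the strain and
the dislocation density is the idea of geometric rigidity for incompatible
fields\rf{msz}, but we can prove (\ref{cr}) directly.

Take a triangle of regular, mutually neighbouring electrons, one of which
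is $i$, with counterclockwise edges $e_1,e_2,e_3$. As the edges add up to
zero,
\[
e_1^7+e_2^7+e_3^7=7e_1e_2e_3\,(e_1e_2+e_2e_3+e_3e_1)^2 .
\]
The last bracket vanishes for an equilateral triangle, so the sum is
$O(d_i^2)$. Multiply it by $\zeta$ at the centroid and add over all such
triangles. The result $S$ is bounded by the first term of (\ref{cr}).

Now assign half of each edge term, in $S$ and in $F[\bar\partial\zeta]$,
to each end of the edge. If $i$ and all its neighbours are regular, the
share of $i$ in $S$ is
$\frac12\sum_jz_{ij}^7[\zeta(c_{ij}^+)-\zeta(c_{ij}^-)]$, where
$c_{ij}^\pm$ are the centroids to the left and right of the bond. Since
$c_{ij}^+-c_{ij}^-=iz_{ij}/\sqrt3+O(d_i)$, this share equals
\[
\frac i{2\sqrt3}\sum_j\left[z_{ij}^8\,\partial\zeta(z_i)-
z_{ij}^6\,\bar\partial\zeta(z_i)\right]
+O\big(d_i\zeta_i^{(1)}+\zeta_i^{(2)}\big).
\]
On a hexagon $\sum_jz_{ij}^8=O(d_i)$. Within the same error, the share is
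therefore $-i/\sqrt3$ times the share of $i$ in $F[\bar\partial\zeta]$.
Every other electron with a non-zero share is, or neighbours, an irregular
electron $j$. Each $j$ accounts for a bounded number of them, with shares
of at most $C(\zeta_j^{(0)}+\zeta_j^{(1)})$, and $d_j=1$. This proves
(\ref{cr}).

Let $\gamma$ be a smooth radial probability density supported in the unit
disc, $A(r)$ its mass within the radius $r$, and
$\gamma_\ell(z)=\ell^{-2}\gamma(z/\ell)$. For $2\le\ell_0\le\ell$ choose
\[
\zeta(z)=\frac{A(|z|/\ell_0)-A(|z|/\ell)}{\pi z}.
\]
Then $\bar\partial\zeta=\gamma_{\ell_0}-\gamma_\ell$ and
$|\nabla^l\zeta|\le C(|z|+\ell_0)^{-1-l}$. By rotational invariance and
(\ref{defects}), the mean densities of $d_i^2$ and $d_i$ are uniform and
at most $C\delta$ and $C\delta^{1/2}$. Hence
\begin{equation}
\av{|F[\gamma_{\ell_0}]-F[\gamma_\ell]|}\le
C\left(\delta\ell+\delta^{1/2}\ln\ell+1/\ell_0\right),
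\label{scales}
\end{equation}
with $C$ independent of $\ell_0$ and $\ell$.

Fix $\ell_0$ and let $\delta\to0$. The probability of finding an electron
with $d_i>\delta^{1/4}$ within $3\ell_0$ of $y$ is at most
$C\ell_0^2\delta^{1/2}$. The probability of finding a regular electron
within $1/4$ of $y$ tends to $\pi\rho/16$. If the second event occurs
without the first, the hexagons join successively into a triangular
lattice covering $|z|\le2\ell_0$, up to displacements which tend to zero.
There is no room for further electrons, and all $z_{ij}^6$ agree in the
limit. The density of bonds is $3\rho$, so
$|F[\gamma_{\ell_0}]|\ge2\rho$ if $\ell_0$ is large. Thus
$\av{|F[\gamma_{\ell_0}]|}\ge1/2$ for small $\delta$. We choose first
$\ell_0$, then $\ell=c/\delta$, and then $g_\eta$, so that each of the
three terms in (\ref{scales}) is at most $1/8$. The function
$F=F[\gamma_\ell]$ then satisfies $\av{|F|}\ge1/8$.

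The gradient of $F$, on the other hand, is small. At a regular electron
the cutoffs are locally constant and $\sum_jz_{ij}^5=O(d_i)$. At an
irregular one, a bounded number of Lipschitz terms depend on its position.
In both cases $|\nabla_iF[\zeta]|\le C(d_i\zeta_i^{(0)}+\zeta_i^{(1)})$.
Writing $|\nabla F|^2=\sum_i|\nabla_iF|^2$, we find
\begin{equation}
\av{|\nabla F|^2}\le C\ell^2(\delta\ell^{-4}+\ell^{-6})
\le\Lambda\av{|F|^2},\qquad\Lambda=C\delta^3 .
\label{ratio}
\end{equation}

It remains to convert this into eigenvalues, for which we use a non-linear
form of the single-mode argument\rf{gmp}. Let $G$ be a bounded, symmetric
Lipschitz function and $\Psi$ a ground state. By the double commutator
identity, the quadratic forms of $H-E_0$ on $G\Psi$ and on $\bar G\Psi$
add up to $\langle\Psi,|\nabla G|^2\Psi\rangle$. Both are non-negative, so
\begin{equation}
\langle G\Psi,(H-E_0)G\Psi\rangle\le\langle\Psi,|\nabla G|^2\Psi\rangle .
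\label{sma}
\end{equation}
Suppose that $E_p-E_0>2\Lambda$. Let $\Pi_0$ project onto the ground
space, and $\Pi$ onto the energies up to $E_0+2\Lambda$. By (\ref{ratio})
and (\ref{sma}), $\|\Pi F\Pi_0\|^2\ge\frac12\|F\Pi_0\|^2$ in the
Hilbert--Schmidt norm. The range of $\Pi$ is rotationally invariant and of
dimension at most $p$, so its angular momenta are below $p/2$. A rotation
through an angle of at most $1/2p$ therefore changes $\Pi F\Pi_0$ by at
most half its norm.

Transport $F$ by the shortest rotation from $y$ to $y'$, and let
$\tilde F$ be the average of the result over $y'$ in the cap of angular
radius $1/2p$ around $y$. We have just seen that
$\langle|\tilde F|^2\rangle\ge\frac18\av{|F|^2}$. A given electron affects
only a fraction $Cp^2\ell^2/R^2$ of the transported functions, so the
Schwarz inequality gives
\[
\langle|\nabla\tilde F|^2\rangle\le
Cp^2\ell^2R^{-2}\Lambda\,\langle|\tilde F|^2\rangle .
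\]
The same inequality holds in at least one ground state $\Psi$ with
$\tilde F\Psi\ne0$ and a definite angular momentum about the axis through
$y$. A rotation through $\vartheta$ about this axis multiplies both $F$
and $\tilde F$ by $e^{6i\vartheta}$. The $p+1$ states
\[
G_l\Psi,\qquad G_l=|\tilde F|\exp(il\arg\tilde F),\qquad l=0,\ldots,p,
\]
thus have different angular momenta. They are orthogonal, and $H$ does not
couple them. Since $|G_l|=|\tilde F|$ and
$|\nabla G_l|\le p|\nabla\tilde F|$, Eq.~(\ref{sma}) and the minimax
principle give $E_p-E_0\le Cp^4\ell^2R^{-2}\Lambda$. But
$\ell^2/R^2\le Cg/N$, so this contradicts our supposition when
$p\le c_\eta(N/g)^{1/4}$. As $\delta^3=g^{-3/2+\eta}$, the proof of (b) is
complete.

We can now return to the argument of Ref.~\ref{bc}. In units of $e^2/a_c$,
the charged gap is at most $C\kappa^{-1}\ln\kappa$ and the neutral gap at
most $C_\eta\kappa^{-5/2+\eta}$ for large $\kappa$. Neither can contain a
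positive $B^{1/2}$ term as $B\to0$, at any filling factor. This part of
the conclusion of Brako and Crljen is therefore correct. It holds,
however, without finite thickness, modified screening or disorder, and so
it is not by itself evidence for a scale outside the ideal model. Nor does
it exclude an FQHE at strong fields, where $\kappa$ is small.

The limits of the result should also be stated. Our inequalities are upper
bounds, and we do not claim that they are optimal. If a Wigner crystal
forms, as the numerical work suggests, the gaps should vanish altogether
below some field. We have not proved this, since the order established
here extends only over about $\kappa^{1/2}$ lattice spacings. We have not
evaluated the constants, and we make no claim about the exponents measured
in the samples considered in Ref.~\ref{bc}, where $\kappa$ is of order
one.

To conclude, the $B^{1/2}$ law fails at weak fields in the ideal Coulomb
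gas itself, and the scale which controls the failure is the Bohr radius.
The charged gap exceeds the cyclotron energy by at most a logarithmic
factor, however strong the interaction, and the neutral gap of a large
system vanishes faster than $B^\beta$ for every $\beta<7/4$.

\newpage
\begin{center} References \end{center}

\begin{list}{\arabic{enumi})}{\usecounter{enumi}}
\item \label{tsui} D.C.~Tsui, H.L.~Stormer and A.C.~Gossard,
Phys.\ Rev.\ Lett.\ {\bf 48} (1982) 1559;
\item \label{bc} R.~Brako and \v Z.~Crljen, {\it Is there another scale in
the fractional quantum Hall effect?}, preprint RBI-TP-1/93 (1993);
\item \label{mixing} D.~Yoshioka, J.\ Phys.\ Soc.\ Japan {\bf 53} (1984)
3740; V.~Melik-Alaverdian and N.E.~Bonesteel, Phys.\ Rev.\ B {\bf 52}
(1995) R17032;
\item \label{zhao} J.~Zhao, Y.~Zhang and J.K.~Jain, Phys.\ Rev.\ Lett.\
{\bf 121} (2018) 116802;
\item \label{sy} R.~Seiringer and J.~Yngvason, arXiv:2001.07144;
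\item \label{laughlingap} OpenAI, {\it A Fock-space inequality and the
Laughlin spectral gap}, preprint, github.com/openai/math (2026); see also
Q.~Gao, arXiv:2610.12700, and M.G.~Scheer and E.~Khalaf, arXiv:2610.18854;
\item \label{wms} A.~Weerasinghe, T.~Mazaheri and A.~Seidel,
arXiv:1509.04180;
\item \label{lemm} M.~Lemm, B.~Nachtergaele, S.~Warzel and A.~Young,
arXiv:2410.11645;
\item \label{kohn} W.~Kohn, Phys.\ Rev.\ {\bf 123} (1961) 1242;
\item \label{onishi} Y.~Onishi and L.~Fu, Phys.\ Rev.\ X {\bf 14} (2024)
011052;
\item \label{haldane} F.D.M.~Haldane, Phys.\ Rev.\ Lett.\ {\bf 51} (1983)
605;
\item \label{dahlberg} B.E.J.~Dahlberg, Duke Math.\ J.\ {\bf 45} (1978)
537;
\item \label{ck} H.~Cohn and A.~Kumar, J.\ Amer.\ Math.\ Soc.\ {\bf 20}
(2007) 99;
\item \label{univ} OpenAI, {\it An atomic certificate for
triangular-lattice universal optimality}, preprint, github.com/openai/math
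(26 September 2026), Theorem~1.1;
\item \label{laughlin} R.B.~Laughlin, Phys.\ Rev.\ Lett.\ {\bf 50} (1983)
1395;
\item \label{zhk} S.C.~Zhang, T.H.~Hansson and S.~Kivelson, Phys.\ Rev.\
Lett.\ {\bf 62} (1989) 82;
\item \label{ag} I.L.~Aleiner and L.I.~Glazman, Phys.\ Rev.\ B {\bf 52}
(1995) 11296;
\item \label{ps} M.~Petrache and S.~Serfaty, Proc.\ Amer.\ Math.\ Soc.\
{\bf 148} (2020) 3047;
\item \label{unique} M.~Faulhuber and P.~Petersen, arXiv:2611.06278;
C.B.~Muratov and T.M.~Simon, arXiv:2612.00414;
\item \label{hn} B.I.~Halperin and D.R.~Nelson, Phys.\ Rev.\ Lett.\
{\bf 41} (1978) 121;
\item \label{msz} S.~M\"uller, L.~Scardia and C.I.~Zeppieri, Indiana
Univ.\ Math.\ J.\ {\bf 63} (2014) 1365;
\item \label{gmp} S.M.~Girvin, A.H.~MacDonald and P.M.~Platzman, Phys.\
Rev.\ B {\bf 33} (1986) 2481.
\end{list}

\end{document}
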